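# Chordal Games: The Exact Reach of Scaled Extension for Correlated and Team Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast algorithms for optimal correlated equilibria and team equilibria of extensive-form games need a simple description of the polytope of correlation plans. Two such descriptions are in use: the linear constraints of von Stengel and Forges, and decomposition by scaled extension. Both are known to be correct for two players under a sufficient condition called triangle-freeness. We determine exactly when they are correct, for any number of players. Each is correct if and only if the game is *chordal*, meaning that no pure strategy profile can reach all the information sets of a chordless cycle of connected information sets. In any other game, no affine change of coordinates turns the polytope into a scaled extension of simplices. For a fixed number of players, a polynomial-time algorithm returns either the decomposition or an obstructing cycle.

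We then give a distance-generating function for the correlation polytope of every chordal game. Its proximal steps take linear time, and its diameter is the logarithm of the number of pure profiles, which is optimal up to a logarithmic factor. As a result, team equilibria of chordal games can be computed at a $1/T$ rate whose constant is the sum of the members' single-player constants.

## 1. Introduction

First-order methods (FOMs) scale to very large zero-sum extensive-form games because each player's strategies form a polytope with a simple recursive structure. On that polytope, proximal steps take linear time (Hoda et al. 2010). Optimal correlated equilibria and coordinated team strategies live in a different set, the *polytope of correlation plans* $\Xi$, over which linear optimization is NP-hard in general. A central question is therefore when $\Xi$ is as simple as the strategy space of a single player.

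Von Stengel and Forges (2008) introduced a relaxation $\mathcal V\supseteq\Xi$, given by conservation of probability mass. They proved that $\Xi=\mathcal V$ in two-player games without chance moves. Farina et al. (2019) showed that in those games $\Xi$ can be assembled from simplices by *scaled extension*. Farina and Sandholm (2020) extended both facts to *triangle-free* two-player games, which include those with public chance moves. They also showed that $\Xi=\mathcal V$ if and only if $\mathcal V$ has integral vertices, but that criterion gives no efficient test.

Farina, Kroer, and Sandholm (2021) built distance-generating functions (DGFs) for scaled extensions, and obtained $1/T$ rates for correlated and team equilibria in triangle-free games. A separate line of work adds auxiliary variables, at a cost exponential in the amount of private information (Zhang and Sandholm 2022, Zhang et al. 2022, Carminati et al. 2026). Triangle-freeness has remained the most general known condition under which the direct descriptions are valid.

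In this paper we replace it by a necessary and sufficient condition. Join two information sets when some play passes through both. We call a game *chordal* if, for every pure profile, the information sets that the profile keeps reachable induce a chordal graph. We prove that chordality is equivalent to $\Xi=\mathcal V$, and also to $\Xi$ being a scaled extension of simplices in any system of coordinates. The condition can be tested in time polynomial in the size of the game and the number of coordinates of $\Xi$. The result holds for each individual game and any number of players, and it needs neither timeability nor a complexity assumption.

The decomposition also yields a DGF in which every weight equals one. For two teams, mirror prox with this DGF has saddle-point gap at most $\frac1T\sum_i\ln|\Pi_i|$, where $\Pi_i$ is the set of reduced pure strategies of player $i$. For two single players, this is the bound given by the dilated entropy, which Fan, Kroer, and Farina (2024) showed to be a near-optimal regularizer. Correlation thus adds nothing to the iteration bound.

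When each player moves only once, the equivalence between chordality and $\Xi=\mathcal V$ is a form of the theorem of Vorob'ev (1962) and of the junction tree theorem (see Wainwright and Jordan 2008). We use two classical ideas from that setting: frustrated cycles (Barahona and Mahjoub 1986), and a graph search in the style of Tarjan and Yannakakis (1984).

The difficulty in games is that the graph depends on the actions chosen. Different profiles need different junction trees, and the graph on all information sets is usually not chordal. Our main technical step, Lemma 4, shows that these exponentially many junction trees can be chosen so that they fit together into one decomposition of linear size.

Our characterization concerns $\Xi$ itself. A non-chordal game may still be tractable with auxiliary variables, and we do not classify such games.

**Paper Outline.** Sections 2 and 3 give background on games and on FOMs. Section 4 proves the characterization and gives the recognition algorithm. Section 5 analyzes the DGF, and Section 6 derives the convergence rates.

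## 2. Preliminaries on Extensive-Form Games

We consider a finite game tree with $N$ nodes, chance moves, and perfect recall. Fix $n$ players whose strategies are to be correlated. These are all the players for correlated equilibria, and the members of one team for team equilibria.

Let $\mathcal J$ be the set of their information sets, which we call *decision points*. Point $j$ has action set $A_j$. Forced moves can be contracted, so we assume $|A_j|\ge2$. A pair $ja$ with $a\in A_j$ is a *sequence*. The parent $p_j$ is the last sequence of the same player before $j$, or $\varnothing$ if there is none. This makes $\mathcal J$ a forest, and we write $i\preceq j$ if $i$ is an ancestor of $j$. Every point counts as its own ancestor and descendant.

Two points are *adjacent*, written $j\sim j'$, if some root-to-leaf path meets both. (Von Stengel and Forges say "connected". We reserve that word for graphs.) The relation is reflexive and symmetric. Two points of the same player are adjacent exactly when they are comparable. By perfect recall, a path through $j$ meets all ancestors of $j$, so
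$$
i\preceq j\ \text{ and }\ j\sim j'\quad\Longrightarrow\quad i\sim j'. \tag{1}
$$

A *plan* $\beta$ is a set of sequences, at most one for each decision point, such that $ja\in\beta$ implies $p_j\in\beta\cup\{\varnothing\}$. Its domain $\operatorname{dom}\beta$ is the set of points at which it chooses an action. Its *frontier* is
$$
F(\beta)=\{j\notin\operatorname{dom}\beta:\ p_j\in\beta\cup\{\varnothing\}\}.
$$
For $j\in F(\beta)$, we write $\beta+ja$ for the plan extended by $ja$. For an ancestor-closed set $S\subseteq\operatorname{dom}\beta$, we write $\beta|_S$ for the restriction to $S$.

A *profile* is a plan with empty frontier, that is, one reduced pure strategy for each player. The set of profiles is $\Pi=\prod_i\Pi_i$. Every plan $\beta$ extends to a profile, and the domain of every such profile contains $F(\beta)$.

A *clique* is a plan whose domain consists of pairwise adjacent points. Cliques are the tuples of pairwise relevant sequences of Farina, Bianchi, and Sandholm (2020). Let $\mathcal K$ be the set of cliques, so that $|\mathcal K|\le N^n$. For $\kappa\in\mathcal K$, put
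$$
U(\kappa)=\{j\in F(\kappa):\ j\sim s\text{ for all }s\in\operatorname{dom}\kappa\}.
$$

Each profile $\pi$ gives a vector $\chi(\pi)\in\{0,1\}^{\mathcal K}$, with $\chi(\pi)[\kappa]=1$ if and only if $\kappa\subseteq\pi$. Distinct profiles give distinct vectors. The polytope of correlation plans and the von Stengel–Forges polytope are
$$
\Xi=\operatorname{conv}\{\chi(\pi):\pi\in\Pi\},
$$
$$
\mathcal V=\Big\{\xi\in\mathbb R^{\mathcal K}_{\ge0}:\ \xi[\varnothing]=1,\ \ \sum_{a\in A_j}\xi[\kappa+ja]=\xi[\kappa]\ \text{ for all }\kappa\in\mathcal K,\ j\in U(\kappa)\Big\}. \tag{2}
$$
Every $\chi(\pi)$ satisfies (2), so $\Xi\subseteq\mathcal V$.

## 3. Preliminaries on First-Order Methods

### 3.1 Scaled extension

Let $h$ be an affine function that is nonnegative on a convex set $\mathcal U$, and let $\Delta^s$ be the probability simplex in $\mathbb R^s$. The scaled extension of $\mathcal U$ with $\Delta^s$ via $h$ (Farina et al. 2019) is
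$$
\mathcal U\triangleleft^h\Delta^s=\{(u,h(u)v):\ u\in\mathcal U,\ v\in\Delta^s\}.
$$
A *chain* is a set of the form $\{1\}\triangleleft^{h_1}\Delta^{s_1}\triangleleft^{h_2}\cdots\triangleleft^{h_m}\Delta^{s_m}$. We allow $s_k=1$, which appends the single coordinate $h_k(u)$.

### 3.2 "Nice" distance-generating functions

A DGF for a polytope is a continuous function $d$ that is differentiable and strongly convex on the relative interior. We write $D_d$ for its Bregman divergence and call $\max d-\min d$ its *diameter*. Following Farina, Kroer, and Sandholm (2021), $d$ is *"nice"* if $d$, its gradient, and the maximizer of $\langle g,\cdot\rangle-d$ can be computed in linear time. We count arithmetic operations, logarithms and exponentials.

### 3.3 Mirror prox

We use the following guarantee (Nemirovski 2004). Consider $\min_{x\in\mathcal X}\max_{y\in\mathcal Y}x^\top Ay$. Suppose the two DGFs are 1-strongly convex, with diameters $\Omega_1$ and $\Omega_2$, in norms for which $|v^\top Aw|\le\|v\|\,\|w\|$. Then, after $T$ iterations with stepsize one, the average iterate of mirror prox has saddle-point gap at most $(\Omega_1+\Omega_2)/T$. Each iteration uses a constant number of proximal steps and products with $A$ and $A^\top$.

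## 4. Chordal Games and Scaled Extension

**Definition 1.** A *hole* is a cycle of $\ell\ge4$ distinct decision points in which only consecutive points are adjacent. It is *playable* if it is contained in the domain of some profile. The game is *chordal* for the chosen players if it has no playable hole.

**Theorem 1.** *The following are equivalent.*

(a) *The game is chordal.*

(b) $\Xi=\mathcal V$.

(c) *After reordering its coordinates, $\Xi$ is a chain in which every $h_k$ is a sum of coordinates, with $O(n|\mathcal K|)$ summands in total.*

(d) *$\Xi$ is affinely isomorphic to a chain.*

The simplest non-chordal game gives each of two players an independent private bit and one move. Triangle-free games are chordal, since they satisfy (b). The next two examples go beyond them.

**Example 1.** Two players secretly choose actions $a$ and $b$. Chance then draws an edge $st$ of a bipartite forest $T_{ab}$. Player 1 sees $s$, Player 2 sees $t$, and each moves once more without further information.

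A profile fixes $a$ and $b$. Its domain therefore induces $T_{ab}$, possibly some isolated signals, and two root points adjacent to everything. So the game is chordal.

It is not triangle-free once some $T_{ab}$ contains a path with three edges, and its public states can contain arbitrarily many private states. It may also have holes that are not playable. If $st$ belongs to every forest, then $(a,s),(b,t),(a',s),(b',t)$ is such a hole.

**Example 2.** Take any number of players, and identify each decision point with the set of plays through it. Suppose that any two of these sets are disjoint or nested. In a hole, a point with the smallest set would be contained in both of its neighbors, making them adjacent. So the game is chordal.

Clearly (c) implies (d). Section 4.1 shows that (b) and (d) each imply (a). Sections 4.2–4.4 show that (a) implies (b) and (c).

### 4.1 Playable holes are obstructions

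**Lemma 1.** *Every nonempty face $P$ of a chain has at most $2\dim P$ facets.*

*Proof.* We use induction on the length of the chain. The claim is trivial for $\{1\}$. The set $\mathcal U\triangleleft^h\Delta^s$ is defined by $u\in\mathcal U$, $w\ge0$ and $\sum_iw_i=h(u)$. So each face $P$ is obtained by requiring $u\in P'$ for a face $P'$ of $\mathcal U$, and $w_i=0$ outside an index set $I$.

If $I$ is empty or $h$ vanishes on $P'$, then $P$ is isomorphic to $P'\cap\{h=0\}$, which is a face of $\mathcal U$. If $|I|=1$, then $P$ is isomorphic to $P'$. In the remaining case $\dim P=\dim P'+|I|-1$, and $P$ has at most $|I|\le2(|I|-1)$ more facets than $P'$. ∎

**Proposition 1.** *If the game has a playable hole of length $\ell$, then $\Xi\ne\mathcal V$, and $\Xi$ has a face of dimension $2\ell$ with more than $4\ell$ facets.*

*Proof.* Let $j_1,\dots,j_\ell$ be a hole in $\operatorname{dom}\pi$, with indices taken modulo $\ell$. No $j_r$ is a proper ancestor of another $j_s$. Otherwise (1) would make $j_r$ adjacent to all of $j_{s-1},j_s,j_{s+1}$, and the cycle would have a chord.

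*A face.* Extend $\pi$ to a choice of action at every decision point, and fix two distinct actions $a_r^0,a_r^1$ at each $j_r$. For $b\in\{0,1\}^\ell$, let $\pi_b$ be the profile that makes these same choices, except that it plays $a_r^{b_r}$ at $j_r$. All the $j_r$ lie in $\operatorname{dom}\pi_b$, because they are pairwise incomparable. The convex hull $P$ of the vectors $\chi(\pi_b)$ is the face of $\Xi$ on which all coordinates that use any other action vanish.

The domain of a clique contains at most two points of the hole, and if it contains two they are consecutive. Hence, as a function of $b$, each coordinate of $\chi(\pi_b)$ is a possibly empty sum of indicators
$$
e_{r,c,c'}(b)=\mathbf 1[b_r=c,\ b_{r+1}=c'].
$$
Conversely, each $e_{r,c,c'}$ is a coordinate. The two paths ending in $j_ra_r^c$ and $j_{r+1}a_{r+1}^{c'}$ together form a clique, by (1). So the affine functions on $P$ are the linear combinations of $1$, the $b_r$, and the $b_rb_{r+1}$. In particular, $\dim P=2\ell$.

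A multilinear polynomial that vanishes wherever $e_{r,c,c'}$ does is $e_{r,c,c'}$ times a polynomial in the other bits. If it has degree at most two, it is a constant multiple of $e_{r,c,c'}$. The $4\ell$ inequalities $e_{r,c,c'}\ge0$ therefore define distinct facets of $P$.

*A point outside the face.* Put $s_1=\dots=s_{\ell-1}=1$ and $s_\ell=-1$, and define
$$
m(b)=2^{-\ell}\Big(1+\sum_rs_r(-1)^{b_r+b_{r+1}}\Big),\qquad \xi^*=\sum_bm(b)\,\chi(\pi_b).
$$
The weights sum to one, so $\xi^*\in\operatorname{aff}P$, and $\xi^*$ satisfies the equations in (2). By orthogonality of characters,
$$
\sum_bm(b)\,e_{r,c,c'}(b)=\tfrac14\big(1+s_r(-1)^{c+c'}\big)\ge0. \tag{3}
$$
Thus $\xi^*\ge0$, and so $\xi^*\in\mathcal V$.

Let $\phi$ be the sum of the $e_{r,c,c'}$ with $(-1)^{c+c'}=s_r$. Since $\prod_rs_r=-1$, we have $\phi\le\ell-1$ at every vertex of $P$. But (3) gives $\phi(\xi^*)=\ell$. So $\xi^*\notin P=\Xi\cap\operatorname{aff}P$, which proves $\Xi\ne\mathcal V$. Finally, $\xi^*$ satisfies the $4\ell$ facet inequalities found above, so $P$ has at least one more facet. ∎

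By Lemma 1 and Proposition 1, a non-chordal game satisfies neither (b) nor (d).

### 4.2 Searching a profile

Let $\beta$ be a plan. A *cell* of $\beta$ is a connected component of $F(\beta)$ under $\sim$, together with all descendants of its members. The *boundary* $\partial R$ of a cell $R$ is the set of points of $\operatorname{dom}\beta$ adjacent to some point of $R$. By (1), the boundary is ancestor-closed, and each of its points has a neighbor in $R\cap F(\beta)$.

**Lemma 2.** *Let $\beta$ be a plan.*

(i) *Distinct cells are disjoint and contain no adjacent points. If $\pi\supseteq\beta$ is a profile, every point of $\operatorname{dom}\pi\setminus\operatorname{dom}\beta$ lies in a cell.*

(ii) *Every cell $R$ of $\beta$ is also a cell of $\beta|_{\partial R}$.*

*Proof.* (i) Frontier points are pairwise incomparable, so the cells are disjoint. If two points in cells are adjacent, so are their frontier ancestors, by (1). For a point of $\operatorname{dom}\pi\setminus\operatorname{dom}\beta$, its first ancestor outside $\operatorname{dom}\beta$ lies in $F(\beta)$.

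(ii) The proper ancestors of the points of $R\cap F(\beta)$ lie in $\partial R$. So $R\cap F(\beta)$ is a connected subset of $F(\beta|_{\partial R})$. Every other point of $F(\beta|_{\partial R})$ lies in $\operatorname{dom}\beta\setminus\partial R$ or in another cell of $\beta$. In either case it is not adjacent to $R$. ∎

Fix a total order on $\mathcal J$. The following procedure builds a profile one action at a time.

> **Algorithm 1 (Search).** Start with $\beta=\varnothing$. While $F(\beta)$ is nonempty:
>
> 1. Let $R$ be the cell of $\beta$ that contains the first point of $F(\beta)$.
> 2. *Pick* the first point $j\in R\cap F(\beta)$ that is adjacent to all of $\partial R$. If there is none, *fail*.
> 3. Record the *step* $(\beta|_{\partial R},\,j)$.
> 4. Choose an action $a\in A_j$ and replace $\beta$ by $\beta+ja$.

The *run of* a profile $\pi$ chooses every action according to $\pi$. A run that does not fail is the run of the profile it builds.

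By Lemma 2(i), picking $j$ in $R$ leaves the other cells and their boundaries unchanged. It replaces $R$ by cells contained in $R\setminus\{j\}$, whose boundaries lie in $\partial R\cup\{j\}$. Two facts follow.

- Every boundary consists of pairwise adjacent points. Hence each step $(\kappa,j)$ has $\kappa\in\mathcal K$ and $j\in U(\kappa)$.
- In a step $(\kappa,j)$, the set $\operatorname{dom}\kappa$ consists of exactly the neighbors of $j$ that were picked earlier.

**Lemma 3.** *The game is chordal if and only if no run fails. A playable hole can be found in polynomial time from a failure.*

*Proof.* Suppose that $\operatorname{dom}\pi$ contains a hole and the run of $\pi$ does not fail. The last point of the hole to be picked has two non-adjacent earlier neighbors. This contradicts the two facts above.

Conversely, suppose a run fails at the cell $R$, and put $C=R\cap F(\beta)$. Choose $v\in C$ with the largest number of neighbors in $\partial R$. It is not adjacent to some $k\in\partial R$. Let $v=v_0,\dots,v_m$ be a shortest path in $C$ from $v$ to a neighbor of $k$.

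By the choice of $v$, some $k'\in\partial R$ is adjacent to $v$ but not to $v_m$. Let $t<m$ be the largest index with $v_t\sim k'$. Then $k',v_t,\dots,v_m,k$ is a hole. It lies in $\operatorname{dom}\beta\cup F(\beta)$, so it is playable. ∎

### 4.3 The search is local

Assume now that the game is chordal. The order in which the points of a clique are picked can depend on actions far outside the clique. The next lemma shows that the information we need about this order does not.

**Lemma 4.** *For every nonempty clique $\lambda$, exactly one of the following holds.*

(A) *There is $i\in U(\lambda)$ such that, in the run of every profile $\pi\supseteq\lambda$, the point $i$ is picked before the last point of $\operatorname{dom}\lambda$.*

(B) *We can write $\lambda=\kappa+ja$ so that the run of every profile $\pi\supseteq\lambda$ contains the step $(\kappa,j)$.*

*Proof.* In case (B), $j$ is the last point of $\operatorname{dom}\lambda$ to be picked, and all its earlier neighbors lie in $\operatorname{dom}\lambda$. So (A) and (B) exclude each other.

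Put $S=\operatorname{dom}\lambda$, and consider runs of profiles $\pi\supseteq\lambda$. Call the pick of the last point of $S$ the *completion*. Until completion, the unpicked points of $S$ lie in a single cell, by Lemma 2(i). We call it the *current cell*. Its boundary contains all picked points of $S$.

We need two observations. Let $Z\subseteq F(\lambda)\setminus U(\lambda)$ be connected, and let $Z^\downarrow$ be the set of descendants of its points that lie in $\operatorname{dom}\pi$. Then $Z^\downarrow$ is connected and contains $Z$.

- **(O1)** *Completion cannot occur while the boundary of the current cell meets $Z^\downarrow$.* At completion, the boundary together with the picked point is a pairwise adjacent set containing $S$. A point of $Z^\downarrow$ in this set would be adjacent to all of $S$. By (1), its ancestor in $Z$ would then belong to $U(\lambda)$.

- **(O2)** *Suppose some point of $Z^\downarrow$ has been picked, and some point $v\in\operatorname{dom}\pi$ in the current cell has a neighbor in $Z$. Then the boundary of the current cell meets $Z^\downarrow$.* Take a path through $Z^\downarrow$ from a picked point to $v$. By Lemma 2(i), all points after the last picked point on the path lie in the cell of $v$. So that last picked point is on the boundary.

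Call a pair $(\kappa,R)$ with $\kappa\subsetneq\lambda$ *common* if, in the run of every $\pi\supseteq\lambda$, there is a moment at which the current cell is $R$ and its boundary is $\operatorname{dom}\kappa$. The start of the search gives a common pair with $\kappa=\varnothing$. Choose a common pair with $|R|$ as small as possible.

The next point $u$ picked in $R$ depends only on $R$ and its boundary. It is therefore the same in all these runs, and $u\in U(\kappa)$.

*Case 1: $u\in S$.* Let $ua$ be its sequence in $\lambda$. If $\kappa+ua=\lambda$, then (B) holds. Otherwise, after this pick the current cell has boundary exactly $\operatorname{dom}\kappa\cup\{u\}$. By Lemma 2(ii), it is the cell of $\kappa+ua$ that contains the rest of $S$. This gives a smaller common pair, a contradiction.

In the remaining cases $u\notin S$, and hence $u\in F(\lambda)$.

*Case 2: $u\in U(\lambda)$.* Then (A) holds with $i=u$.

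Otherwise, let $Z$ be the connected component of $u$ in $F(\lambda)\setminus U(\lambda)$.

*Case 3: some $i\in U(\lambda)$ has a neighbor in $Z$.* Suppose $i$ is still unpicked at completion, in some run. It lies in $\operatorname{dom}\pi$ and is adjacent to the last point of $S$, so it belongs to the current cell. The point $u\in Z$ has already been picked. By (O2) the boundary meets $Z^\downarrow$, which contradicts (O1). So (A) holds with this $i$.

*Case 4: no point of $U(\lambda)$ has a neighbor in $Z$.* Then $Z$ is a connected component of $F(\lambda)$. Let $S'$ be the set of points of $S$ that have a neighbor in $Z$. It contains $\operatorname{dom}\kappa$, because $u\in U(\kappa)$. By (1) and Lemma 2(i) applied to $\lambda$, every point of $\operatorname{dom}\pi$ adjacent to a point of $Z^\downarrow$ lies in $Z^\downarrow\cup S'$.

Just after $u$ is picked, the boundary of the current cell lies in $Z^\downarrow\cup S'$. While this boundary meets $Z^\downarrow$, the next pick in the current cell is adjacent to a point of $Z^\downarrow$. That pick therefore lies in $Z^\downarrow\cup S'$, and by (O1) it is not the completion.

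Hence there is a first moment, after $u$ is picked and before completion, at which the boundary misses $Z^\downarrow$. At that moment the boundary lies in $S'$. By (O2), every point of $S'$ has been picked. So the boundary equals $S'$, and $S'\ne S$.

By Lemma 2(ii), the current cell is then the cell of $\lambda|_{S'}$ that contains $S\setminus S'$. This description does not depend on $\pi$. We again obtain a smaller common pair, a contradiction. ∎

Let $\mathcal S$ be the set of steps that occur in some run. The *block* of a step $(\kappa,j)$ is the set $\{\kappa+ja:a\in A_j\}$.

**Corollary 1.** *A step $(\kappa,j)\in\mathcal S$ occurs in the run of $\pi$ if and only if $\kappa\subseteq\pi$. The blocks partition the cliques of type* (B).

*Proof.* Let $(\kappa,j)\in\mathcal S$ and $a\in A_j$. A run that reaches this step can be continued with the action $a$. In that run, $j$ is the last point of $\kappa+ja$ to be picked, and all its earlier neighbors lie in $\operatorname{dom}\kappa$. So $\kappa+ja$ is not of type (A). It is therefore of type (B), with the step $(\kappa,j)$.

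Every profile containing $\kappa$ contains some $\kappa+ja$, so its run contains the step. Conversely, a run that contains the step builds a profile containing $\kappa$. Finally, a clique of type (B) determines its last point, so it lies in exactly one block. ∎

### 4.4 The decomposition

Call an ordering of $\mathcal K$ *admissible* if it starts with $\varnothing$ and has the following two properties.

- The block of each step $(\kappa,j)\in\mathcal S$ is contiguous and comes after $\kappa$.
- For each clique $\lambda$ of type (A), there is $i\in U(\lambda)$ such that all the cliques $\lambda+ia$ come before $\lambda$.

**Lemma 5.** *An admissible ordering exists.*

*Proof.* For $\lambda\ne\varnothing$, let $r(\lambda)$ be the minimum, over profiles $\pi\supseteq\lambda$, of the size of the cell in which the last point of $\operatorname{dom}\lambda$ is picked. After $\varnothing$, list the cliques by decreasing $r$, and break ties by decreasing size.

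Consider a step $(\kappa,j)$. By Lemma 2(ii), it always takes place in the same cell $R$, namely the cell of $\kappa$ that contains $j$. By Corollary 1, $r(\kappa+ja)=|R|$ for every $a$. The block can therefore be kept contiguous.

Suppose that $\kappa\ne\varnothing$, and let $\pi\supseteq\kappa$. The run of $\pi$ contains the step $(\kappa,j)$. When the last point of $\operatorname{dom}\kappa$ is picked, its neighbor $j$ is still unpicked and lies in the same cell. That cell strictly contains $R$. Hence $r(\kappa)>|R|$, and $\kappa$ precedes the block.

Now let $\lambda$ be of type (A), with $i$ as in Lemma 4. In the run of every profile containing $\lambda+ia$, the cliques $\lambda$ and $\lambda+ia$ are completed by the same pick. Hence $r(\lambda+ia)\ge r(\lambda)$. Since $\lambda+ia$ is also larger, it comes first. ∎

*Proof of Theorem 1, (a) implies (b) and (c).* Fix an admissible ordering. Let $\mathcal X$ be the set of vectors with $\xi[\varnothing]=1$ that satisfy
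$$
(\xi[\kappa+ja])_{a\in A_j}\in\xi[\kappa]\cdot\Delta^{|A_j|}\qquad\text{for every }(\kappa,j)\in\mathcal S, \tag{4}
$$
$$
\xi[\lambda]=\sum_{a\in A_i}\xi[\lambda+ia]\qquad\text{for every }\lambda\text{ of type (A)}, \tag{5}
$$
where $i$ is the point given by admissibility. Each condition appends new coordinates in terms of earlier ones, so $\mathcal X$ is a chain. All the conditions follow from (2). Thus $\Xi\subseteq\mathcal V\subseteq\mathcal X$.

Let $\xi\in\mathcal X$. For each step, choose a distribution $q(\cdot\mid\kappa,j)$ on $A_j$ with
$$
\xi[\kappa+ja]=\xi[\kappa]\,q(a\mid\kappa,j).
$$
Run Algorithm 1, drawing the action at each step from $q$. Let $\mu_\xi$ be the distribution of the resulting profile, and let $\xi'\in\Xi$ be the expectation of $\chi(\pi)$ under $\mu_\xi$.

By Corollary 1, the step $(\kappa,j)$ occurs with probability $\xi'[\kappa]$. Also, $\kappa+ja\subseteq\pi$ holds exactly when this step occurs and $a$ is drawn. Hence
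$$
\xi'[\kappa+ja]=\xi'[\kappa]\,q(a\mid\kappa,j).
$$
The vector $\xi'$ also satisfies (5) and $\xi'[\varnothing]=1$. Induction along the ordering gives $\xi'=\xi$. So $\mathcal X\subseteq\Xi$, and the three sets coincide.

It remains to count summands. Each step contributes one. The domain of a clique has at most $n$ maximal points, one for each player, so a clique appears on the right side of (5) at most $n$ times. ∎

### 4.5 Recognition

**Theorem 2.** *In time polynomial in $N$ and $|\mathcal K|$, one can find either a playable hole or the decomposition* (4)–(5). *For a fixed number of players, this is polynomial in the size of the game.*

*Proof.* A *state* is a pair $(\kappa,R)$, where $\kappa$ is a clique and $R$ is a cell of $\kappa$ with boundary $\operatorname{dom}\kappa$. There are at most $|\mathcal K|\,|\mathcal J|$ states.

By Lemma 2, each cell met in a run gives a state. The state determines the pick $j$. For each action $a$, it also determines the successor states. These are the cells of $\kappa+ja$ inside $R$, each paired with the restriction of $\kappa+ja$ to its boundary.

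Explore all states reachable from the cells of $\varnothing$. If one of them admits no pick, the proof of Lemma 3, applied with $\beta=\kappa$, gives a playable hole. Otherwise no run fails, the game is chordal, and the exploration lists $\mathcal S$.

Now build an ordering greedily, starting from $\varnothing$. Append any block whose $\kappa$ is already listed. Also append any clique $\lambda$ outside the blocks for which some $i\in U(\lambda)$ has all its $\lambda+ia$ listed. This process never stalls, because the first unlisted item in the ordering of Lemma 5 can always be appended. ∎

## 5. The Correlation Entropy Distance-Generating Function

Assume that the game is chordal. We apply the dilation framework of Hoda et al. (2010), as extended to chains by Farina, Kroer, and Sandholm (2021), with every weight equal to one.

**Definition 2.** The *correlation entropy* DGF is
$$
d(\xi)=\ln|\Pi|+\sum_{(\kappa,j)\in\mathcal S}\ \sum_{a\in A_j}\xi[\kappa+ja]\,\ln\frac{\xi[\kappa+ja]}{\xi[\kappa]},
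$$
where terms with $\xi[\kappa+ja]=0$ are zero.

On the span of $\Xi$ we use the norm
$$
\|v\|_\Xi=\min\Big\{\|m\|_1:\ v=\sum_\pi m_\pi\chi(\pi)\Big\}.
$$
The dual norm of $g$ is $\max_\pi|\langle g,\chi(\pi)\rangle|$, so it measures the size of expected payoffs. Each coordinate of $\chi(\pi)$ lies in $[0,1]$, and hence $\|v\|_\Xi\ge\|v\|_\infty$.

**Theorem 3.** *The function $d$ is 1-strongly convex with respect to $\|\cdot\|_\Xi$, and its diameter is $\ln|\Pi|=\sum_i\ln|\Pi_i|$. It is "nice", with all operations taking time $O(n|\mathcal K|)$.*

For a single player, the connection between unit weights and the entropy of a distribution over pure strategies is due to Bai et al. (2022) and Fan, Kroer, and Farina (2024). Corollary 1 lets us carry it over to correlation plans.

*Proof.* The relative interior of $\Xi=\mathcal V$ consists of its strictly positive vectors. For such a vector $\xi$, let $\theta(\xi)$ equal $\ln q(a\mid\kappa,j)$ at each block coordinate $\kappa+ja$, and zero elsewhere. By Corollary 1,
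$$
\ln\mu_\xi(\pi)=\langle\theta(\xi),\chi(\pi)\rangle. \tag{6}
$$
The chain rule for the Shannon entropy $H$ gives $d(\xi)=\ln|\Pi|-H(\mu_\xi)$ on all of $\Xi$.

**Strong convexity.** For $\xi'\in\Xi$ and strictly positive $\xi\in\Xi$, equation (6) gives
$$
d(\xi')-d(\xi)-\langle\theta(\xi),\xi'-\xi\rangle=\mathrm{KL}(\mu_{\xi'}\,\|\,\mu_\xi)\ge0.
$$
So $\theta(\xi)$ is a gradient of $d$ along $\operatorname{aff}\Xi$, and the left side is $D_d(\xi'\|\xi)$. By Pinsker's inequality, it is at least
$$
\tfrac12\|\mu_{\xi'}-\mu_\xi\|_1^2\ \ge\ \tfrac12\|\xi'-\xi\|_\Xi^2.
$$

**Diameter.** We have $0\le d\le\ln|\Pi|$, and the upper bound is attained at every vertex. Let $\xi$ be the mean of $\chi(\pi)$ under the uniform distribution $\nu$ on $\Pi$. By (6), $\mathrm{KL}(\nu\|\mu_\xi)=-d(\xi)$. Both this divergence and $d(\xi)$ are nonnegative, so $d(\xi)=0$.

**"Nice"ness.** The gradient $\theta(\xi)$ and the nonconstant part of $d(\xi)$ take one pass over the blocks. To maximize $\langle g,\xi\rangle-d(\xi)$, process the admissible ordering backward.

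- At a clique $\lambda$ of type (A), add $g[\lambda]$ to each $g[\lambda+ia]$.
- At the block of $(\kappa,j)$, set $q(a\mid\kappa,j)\propto\exp g[\kappa+ja]$, and add $\ln\sum_a\exp g[\kappa+ja]$ to $g[\kappa]$.

The first rule substitutes (5). The second maximizes over the last block exactly, and leaves a term that is linear in $\xi[\kappa]$. A forward pass through (4) and (5) then recovers the maximizer. With $g=0$, the same pass computes the constant $\ln|\Pi|$. ∎

No DGF does much better in this norm. The shattering argument below follows the lower bound of Fan et al. (2025) for combinatorial decision sets.

**Proposition 2.** *Every DGF for $\Xi$ that is 1-strongly convex with respect to $\|\cdot\|_\Xi$ has diameter at least $\ln|\Pi|\,/\,\big(8\ln(|\mathcal K|+1)\big)$.*

*Proof.* By the Sauer–Shelah lemma, the vectors $\chi(\pi)$ shatter some set of $k\ge\ln|\Pi|/\ln(|\mathcal K|+1)$ coordinates. For each $b\in\{0,1\}^k$, choose a vertex $\xi_b$ with the pattern $b$ on these coordinates. Draw $b$ uniformly, and put $M_t=\mathbb E[\xi_b\mid b_1,\dots,b_t]$.

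Given $b_1,\dots,b_{t-1}$, the two possible values of $M_t$ have midpoint $M_{t-1}$ and differ by one in the $t$-th shattered coordinate. Their distance is therefore at least one. For a 1-strongly convex $f$, it follows that $\mathbb Ef(M_t)\ge\mathbb Ef(M_{t-1})+\frac18$. Summing over $t$ proves the claim. ∎

## 6. Team and Correlated Equilibrium Computation

Let $c(z)$ be the product of the chance probabilities on the path to a leaf $z$.

**Corollary 2.** *Consider a zero-sum game between two teams, with payoffs in $[-1,1]$, that is chordal for each team. After $T$ iterations, mirror prox with the correlation entropy DGFs returns coordinated strategies with saddle-point gap at most*
$$
\frac1T\sum_i\ln|\Pi_i|,
$$
*where the sum is over all players. An iteration takes time $O\big(N+n(|\mathcal K_1|+|\mathcal K_2|)\big)$, where $n$ bounds the team sizes and $\mathcal K_t$ is the set of cliques of team $t$.*

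*Proof.* The sequences of team $t$ on the path to $z$ form a clique $\kappa_t(z)$. The expected payoff is
$$
\sum_zc(z)\,u(z)\,\xi_1[\kappa_1(z)]\,\xi_2[\kappa_2(z)].
$$
This bilinear form has at most $N$ terms, and its absolute value is at most one on pairs of profiles. It therefore has norm at most one. Apply Theorem 3 and the guarantee of Section 3.3. ∎

A team consisting of one player is always chordal, since the points of a hole are pairwise incomparable. So Corollary 2 covers a team facing a single adversary.

We turn to extensive-form correlated equilibria (EFCE), extensive-form coarse correlated equilibria (EFCCE), and normal-form coarse correlated equilibria (NFCCE). Take payoffs $u_i\in[0,1]$. We use the formulation by triggers (von Stengel and Forges 2008; Farina, Bianchi, and Sandholm 2020).

A trigger for player $i$ consists of a decision point $j$ and a sequence $\tau$. For EFCE, $\tau=ja$ for some action $a$, and for EFCCE, $\tau=p_j$. For NFCCE, $\tau=\varnothing$ and $j$ is replaced by the root of the game. Let $\sigma(z)$ be the tuple of the players' last sequences before $z$. Switching to a sequence-form continuation strategy $y$ gains
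$$
\sum_{z\text{ below }j}c(z)\,u_i(z)\,\xi[\tau,\sigma_{-i}(z)]\,y[\sigma_i(z)]\ -\sum_{z\text{ below }j\text{ and }\tau}c(z)\,u_i(z)\,\xi[\sigma(z)]. \tag{7}
$$
Every index of $\xi$ in (7) is a clique, because its decision points lie on the path to $z$. We call $\xi\in\Xi$ an *$\epsilon$-equilibrium* if (7) is at most $\epsilon$ for every trigger and every $y$.

**Corollary 3.** *Consider a chordal game, any of these three solution concepts, and a linear objective $w$ with values in $[0,1]$ on $\Xi$. Let $\mathrm{OPT}$ be the largest objective value of an exact equilibrium.*

(i) *An optimal equilibrium can be computed by a linear program of size polynomial in $N$ and $|\mathcal K|$.*

(ii) *For $\epsilon\in(0,\tfrac12]$, an $\epsilon$-equilibrium of value at least $\mathrm{OPT}-2\epsilon$ can be computed with*
$$
O\!\left(\frac{\ln|\Pi|+\ln N}{\epsilon}\,\ln\frac1\epsilon\right)
$$
*iterations of mirror prox. Each takes time linear in $n|\mathcal K|$ plus the size of the bilinear forms* (7).

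*Proof.* For (i), describe $\Xi$ by (2), and dualize the maximization over $y$ for each trigger.

For (ii), fix a threshold $v\in[0,1]$ and introduce one opposing player. This player either selects a trigger and a continuation, and receives (7), or selects a special action and receives $v-\langle w,\xi\rangle$. The player has perfect recall and at most $(N+1)|\Pi|$ reduced pure strategies. All payoffs lie in $[-1,1]$. By Theorem 3, a gap of $\epsilon$ is reached in $O((\ln|\Pi|+\ln N)/\epsilon)$ iterations.

Accept $v$ if the opposing player's best response to the output earns at most $\epsilon$. If $v\le\mathrm{OPT}$, the saddle-point value is at most zero, so $v$ is accepted. Whenever $v$ is accepted, the output is an $\epsilon$-equilibrium of value at least $v-\epsilon$. Bisection finds an accepted $v\ge\mathrm{OPT}-\epsilon$ in $O(\ln(1/\epsilon))$ trials. ∎

## 7. Conclusions and Future Research

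We showed that a single condition, the absence of playable holes, decides whether the von Stengel–Forges constraints are exact and whether the correlation polytope is a scaled extension of simplices. For a fixed number of players it can be tested in polynomial time. When it holds, the polytope has a "nice" regularizer whose diameter is optimal up to a logarithmic factor.

Two questions remain. Team equilibria use only the coordinates of $\Xi$ that correspond to leaves, so the projection of $\mathcal V$ onto these coordinates may be exact in more games. Characterizing those games is open. It is also open to describe, game by game, the smallest number of auxiliary variables that a non-chordal game requires. We have not evaluated the new regularizer numerically.
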